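\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\bP}{\mathrm{Pr}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\gap}{gap}

\title{Well-mixing vertices and rapidly mixing induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the random walks from an $\e$-fraction of the vertices of a graph, counted by degree, mix in time $\tau$. We prove that the graph has an almost spanning induced subgraph in which the walk from \emph{every} vertex mixes in time $O(\tau/\e)$. This is optimal. It strengthens a theorem of Chakraborti, Kim, Kim, Kim and Liu, which gives edge expansion for regular graphs and thereby mixing time $O(\tau^2\e^{-2}\log n)$. With a lazy walk, our result extends to every total variation error below one, at the cost of deleting a correspondingly larger set.

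We also show that if almost all vertices mix in time $\tau$ with error $o(1)$, then the subgraph can be chosen to have mixing time at most $(1+o(1))\tau$.
\end{abstract}

\section{Introduction}
Edge expansion, spectral gap and mixing time are the three standard measures of how well a graph is connected; see~\cite{HLW06,LP17}. They are not interchangeable once one keeps track of the bounds. An $n$-vertex graph with mixing time $\tau$ has spectral gap $\Omega(1/\tau)$, and such a gap forces conductance $\Omega(1/\tau)$. On the way back, conductance $1/\tau$ guarantees only a gap of order $1/\tau^2$ and a mixing time of order $\tau^2\log n$.

All three parameters can be ruined by a tiny part of the graph. For example, the giant component of a sparse random graph has mixing time of order $\log^2n$~\cite{BKW14,FR08}, although the walk from a typical vertex mixes in $O(\log n)$ steps~\cite{BLPS18}. Espuny D\'iaz, Morris, Perarnau and Serra~\cite{EMPS24} found the same speed-up in other random models. It is natural to ask whether the part responsible for such a discrepancy can always be cut away.

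\begin{problem}\label{prob}
If many vertices of a graph mix in time $\tau$, must some almost spanning induced subgraph have mixing time $O(\tau)$?
\end{problem}

Answering a question of Pak~\cite{P02}, Chakraborti, Kim, Kim, Kim and Liu~\cite{CKKKL} showed that in a regular graph one can obtain the weakest of the three properties, conductance $\Omega(1/\tau)$. Here we obtain the strongest one, and so answer Problem~\ref{prob} positively.

\subsection{Well-mixing vertices, mixing time, and spectral gap}
Let $\G$ be a finite simple graph with vertex set $V$ and no isolated vertices. It need not be connected. We write $Q_v^t$ for the distribution of the simple random walk from $v$ after $t$ steps, and $\pi(v)=d(v)/(2e(\G))$ for the stationary distribution. The \emph{measure} of $X\subseteq V$ is $\pi(X)$, which equals $|X|/|V|$ if $\G$ is regular. For a positive integer $\tau$, call $v$ \emph{$(\tau,\de)$-mixing} if $\|Q_v^\tau-\pi\|\le\de$, where $\|\cdot\|$ is the total variation distance. The \emph{mixing time} $\mix(\G)$ is the least $t$ with $\|Q_v^t-\pi\|<\frac14$ for all $v$. The \emph{spectral gap} $\gap(\G)$ is one minus the second largest eigenvalue of the transition matrix.

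There are two usual ways of restricting the walk to a set $S\subseteq V$. One is to walk on the induced subgraph $\G[S]$. The other is to walk on $\G\{S\}$, in which each edge leaving $S$ is replaced by a loop so that degrees are preserved: a step that would leave $S$ is refused. We extend the above definitions to both graphs, each with its own stationary distribution.

Our starting point is the main theorem of~\cite{CKKKL}. As far as we know, it has remained the best result towards Problem~\ref{prob}.

\begin{theorem}[\cite{CKKKL}]\label{thm:old}
Let $0<\e<\frac25$ and $0<\de\le\frac1{30}$. If $\G$ is $D$-regular, has $n$ vertices, and at least $\e n$ of them satisfy $\|Q_v^\tau-\pi\|<\de$, then there is $S\subseteq V$ with $|V\setminus S|\le5\de n$ such that $e(X,S\setminus X)\ge\frac{\e D}{16\tau}|X|$ whenever $X\subseteq S$ and $|X|\le|S|/2$.
\end{theorem}

By Cheeger's inequality, this gives $\gap(\G\{S\})=\Omega(\e^2/\tau^2)$ and $\mix(\G\{S\})=O(\tau^2\e^{-2}\log n)$, the latter if the walk is made lazy. (The \emph{lazy} walk stays put with probability $\frac12$ at each step.)

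\medskip\noindent\textbf{Mixing time.} Our main result removes both the square and the logarithm. It also deletes fewer vertices, and does not need regularity.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $0<\e,\theta\le1$ and $0<\de\le\frac14$. If the $(\tau,\de)$-mixing vertices of $\G$ have measure at least $\e$, then there is $S\subseteq V$ with $\pi(V\setminus S)\le(1+\theta)\de$ and
\[
\mix(\G[S]),\ \mix(\G\{S\})\le\frac{C\tau}{\e\theta}.
\]
\end{theorem}

The set $S$ comes from a single linear program, so for fixed rational parameters it can be found deterministically in time polynomial in $|V|$ and $\tau$. The trade-off in the theorem is matched by graphs with a trap that is slightly too large to delete and is attached only to the well-mixing vertices.

\begin{prop}\label{prop:tight}
Let $\tau\ge2$, $0<\e<\frac12$ and $0<\de<\rho<\frac13$. For arbitrarily large $n$ there is a regular $n$-vertex graph, of degree $D$ say, in which at least $\e n$ vertices satisfy $\|Q_v^\tau-\pi\|<\de$, and every set $S$ of at least $(1-\rho)n$ vertices contains a set $X$ with $0<|X|\le|S|/2$ and
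\[
e(X,S\setminus X)\le2\ln(1/\de)\Big(1-\frac\de\rho\Big)\frac{\e D}{\tau}|X|.
\]
\end{prop}

Take $\de<\frac16$ and $\rho=(1+\theta)\de$. Since a chain of conductance $\Phi$ has mixing time at least $1/(4\Phi)$ \cite[Section~7.2]{LP17}, every such $S$ has $\mix(\G\{S\})\ge\tau/(8\e\theta\ln(1/\de))$. Thus, for fixed $\de$, Theorem~\ref{thm:main} has the right order in $\tau$, $\e$ and $\theta$ simultaneously. The proposition also shows that the order $\e D/\tau$ in Theorem~\ref{thm:old} is best possible; the example in~\cite{CKKKL} left a factor of $\log\tau$.

\medskip\noindent\textbf{Spectral gap.} The same proof gives an explicit spectral bound.

\begin{theorem}\label{thm:gap}
Under the assumptions of Theorem~\ref{thm:old}, there is $S\subseteq V$ with $|V\setminus S|\le\frac32\de n$ and $\gap(\G\{S\})\ge\frac{\e}{8\tau}$.
\end{theorem}

Equivalently, the second smallest Laplacian eigenvalue of $\G[S]$ is at least $\frac{\e D}{8\tau}$. Testing this on indicator functions gives $e(X,S\setminus X)\ge\frac{\e D}{8\tau}|X|(1-|X|/|S|)$, which recovers Theorem~\ref{thm:old} together with its constant.

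Kolbe and Spalding-Jamieson~\cite{KS26} proved that this eigenvalue is $O(\Delta s^2\log^2s/n)$ for every $n$-vertex graph with maximum degree $\Delta$ and no clique minor of order $s$. Applying their bound to $\G[S]$ yields the following.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:old}, $\G$ has a clique minor of order $\Omega\big(\sqrt{\e n/\tau}/\log n\big)$.
\end{cor}

The route through separators taken in~\cite{CKKKL} gives order $\e\sqrt n/\tau$ when combined with the recent separator theorem of Conroy, Le and Spalding-Jamieson~\cite{CLS26}. The corollary is stronger once $\tau/\e\gg\log^2n$.

\medskip\noindent\textbf{Method and related work.} Theorem~\ref{thm:old} is proved by deleting a maximal set with few outgoing edges, so its proof only sees cuts. We choose the deleted set by a game. A walker pays a small fee per step until she reaches a well-mixing vertex, and she may give up at any time for a price of one. We delete the vertices at which giving up at once is optimal. From every other vertex the restricted walk soon reaches a well-mixing vertex. The main point is that the deletion leaves enough of the walks from \emph{each} well-mixing vertex intact, so it never has to be repeated.

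The value of the game solves a discrete obstacle problem, a standard object that also describes the divisible sandpile~\cite{LevP09}. It plays the part that flows play in the expander trimming of Saranurak and Wang~\cite{SW19}. The final passage from stopping times to mixing is a variant of classical arguments of Aldous~\cite{A82} and of Lov\'asz and Winkler~\cite{LW98}. In the direction opposite to ours, Kale, Peres and Seshadhri~\cite{KPS13} and Peng and Shen~\cite{PS26} use stopping rules to deduce mixing properties from the presence of a large expander. Melissaris~\cite{M26} obtains induced edge expanders from a different hypothesis, on return probabilities.

\subsection{Weaker and stronger mixing assumptions}
The error $\de$ need not be small. Any fixed overlap between $Q_v^\tau$ and $\pi$ is enough, provided that we use the lazy walk in the conclusion, since bipartite graphs can satisfy the hypothesis when $\de\ge\frac12$.

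\begin{theorem}\label{thm:weak}
There is an absolute constant $C$ such that the following holds for all $0<\e,\theta\le1$ and $0<\de<1$. If the $(\tau,\de)$-mixing vertices of $\G$ have measure at least $\e$, then there is $S\subseteq V$ with $\pi(V\setminus S)\le\de+\theta\de(1-\de)$ such that the lazy walks on $\G[S]$ and $\G\{S\}$ have mixing time at most $C(1-\de)^{-7}\tau/(\e\theta)$.
\end{theorem}

We have not optimised the exponent $7$. At the other extreme, when nearly all vertices mix nearly perfectly, even the constant factor can be avoided.

\begin{theorem}\label{thm:sharp}
For every $0<\eta<1$ there is $\de>0$ such that the following holds for all $\G$ and $\tau$. If the $(\tau,\de)$-mixing vertices of $\G$ have measure at least $1-\de$, then there is $S\subseteq V$ with $\pi(V\setminus S)\le\eta$ such that, in each of $\G[S]$ and $\G\{S\}$, every vertex is $(\lfloor(1+\eta)\tau\rfloor,\eta)$-mixing.
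\end{theorem}

So in any sequence of graphs, a mixing bound valid for typical starting vertices becomes valid for all of them, to first order, after a set of measure $o(1)$ is deleted.

\subsection{Almost all vertices of the original graph}
The second main result of~\cite{CKKKL} concerns the walk on $\G$ itself. It says that if $\G$ is regular, $\e<\frac14$, and $\de$ is small enough in terms of $\e$ and $M$, then an $\e$-fraction of well-mixing vertices forces all but a $(\de/\e)^{1/4^M}$-fraction to be $((M+1)\tau,\,2e^{-\e M/2}+6\de)$-mixing. We make the exceptional set linear in $\de$ and remove the restrictions on the parameters.

\begin{theorem}\label{thm:most}
Let $\e,\de,\eta\in(0,1)$, let $M$ be a positive integer, and put $\de'=\de+\eta+(1-\e)^M$. If the $(\tau,\de)$-mixing vertices of $\G$ have measure at least $\e$, then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item all vertices outside a set of measure at most $\de/\eta$ are $((M+1)\tau,\de')$-mixing;
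\item all vertices outside a set of measure at most $(1+\frac1{\e\eta M})\de$ are $(2M\tau,\de')$-mixing.
\end{enumerate}
\end{theorem}

With $\eta=e^{-\e M/2}$, part (i) gives the conclusion of~\cite{CKKKL} with exceptional fraction $e^{\e M/2}\de$. In part (ii) the bound tends to $\de$ as $M$ grows. This limit is optimal, since $\G$ may have a separate component of measure close to $\de$.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:pre} fixes notation and relates hitting times to eigenvalues and mixing. Section~\ref{sec:small} contains the proofs of Theorems~\ref{thm:main}, \ref{thm:gap} and~\ref{thm:weak} and of Proposition~\ref{prop:tight}. Theorems~\ref{thm:sharp} and~\ref{thm:most} are proved in Section~\ref{sec:large}.

\section{Preliminaries}\label{sec:pre}
Let $P$ be the transition matrix of the walk on $\G$. It is self-adjoint for $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$. For any chain $(X_t)$ we put $T_A=\min\{t\ge0:X_t\in A\}$. For measures $\mu,\mu'$ we write $\mu(f)=\sum_x\mu(x)f(x)$, $|\mu|$ for the total mass, and $\mu\wedge\mu'$ for the pointwise minimum. We write $f_+=\max\{f,0\}$. All implied constants are absolute.

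Probability measures satisfy
\[
\|\mu-\mu'\|=1-|\mu\wedge\mu'|\quad\text{and}\quad|\mu(f)-\mu'(f)|\le\|\mu-\mu'\|\,(\max f-\min f).
\]
A step of a chain never increases the distance to a stationary distribution, so a $(\tau,\de)$-mixing vertex is $(t,\de)$-mixing for every $t\ge\tau$. We use these facts without comment.

We treat the two walks on a set $S$ together. Put $w(x)=1$ in the case of $\G\{S\}$ and $w(x)=P(x,S)$ in the case of $\G[S]$. Wherever $w(x)>0$, the transition matrix $R$ of the walk satisfies
\begin{equation}\label{eq:R}
(f-Rf)(x)=\frac1{w(x)}\sum_{y\in S}P(x,y)\big(f(x)-f(y)\big).
\end{equation}
If $w>0$ on $S$, then $R$ is reversible with respect to the distribution $\nu$ on $S$ proportional to $w\pi$. Write $R_x^t=R^t(x,\cdot)$, and let $K_x^t(y)$ be the probability that the walk on $\G$ from $x$ stays in $S$ up to time $t$ and is then at $y$. As $R(x,y)\ge P(x,y)$ for $x,y\in S$, and as $w\le1$, we have on $S$ that
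\begin{equation}\label{eq:dom}
K_x^t\le R_x^t\wedge Q_x^t\qquad\text{and}\qquad\nu(y)\ge P(y,S)\,\pi(y).
\end{equation}

For the rest of this section, $R$ is any chain on a finite set $S$, reversible with respect to a positive distribution $\nu$, and $A\subseteq S$ satisfies
\begin{equation}\label{eq:L}
\bE_x[T_A]+\tau\le L\quad\text{for all }x\in S.
\end{equation}
By optional stopping, if $f-Rf\le c$ everywhere, then $\bE_x[f(X_\sigma)]\ge f(x)-c\,\bE_x[\sigma]$ for every stopping time $\sigma$ of finite mean.

\begin{lemma}\label{lem:extreme}
Suppose that $Rf=(1-\gamma)f$, $\nu(f)=0$ and $\max f-\min f=1$. Then there are $a,b\in A$ with
\[
\big(\max f-R_a^\tau(f)\big)+\big(R_b^\tau(f)-\min f\big)\le\gamma L.
\]
\end{lemma}

\begin{proof}
We have $\max f>0$ and $f-Rf\le\gamma\max f$. Start at a maximum of $f$ and stop at time $T_A+\tau$. The expected value of $f$ is then at least $(1-\gamma L)\max f$, and it is an average of the numbers $R_a^\tau(f)$ with $a\in A$. So some $a\in A$ has $\max f-R_a^\tau(f)\le\gamma L\max f$. Apply the same argument to $-f$ and add the two inequalities.
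\end{proof}

\begin{lemma}\label{lem:gap}
Let $0<\omega\le1$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $|R_a^\tau\wedge R_b^\tau|\ge\omega$ for all $a,b\in A$, then $\gap(R)\ge\omega/L$.
\item If $|R_a^\tau\wedge R_a^{\tau+1}|\ge\omega$ for all $a\in A$, then all eigenvalues of $R$ are at least $-1+\omega/(2L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Lemma~\ref{lem:extreme} with $\gamma=\gap(R)$ gives $1-\gamma L\le R_a^\tau(f)-R_b^\tau(f)\le1-\omega$.

For (ii), let $Rf=-(1-\gamma)f$ with $0\le\gamma<1$ and $\max|f|=1$. Then $|f|-R|f|\le\gamma$. Starting at a maximum of $|f|$ and stopping at $T_A$, we find $a\in A$ with $|f(a)|\ge1-\gamma(L-\tau)$. Since $R_a^\tau(f)$ and $R_a^{\tau+1}(f)$ have opposite signs,
\[
2(1-\omega)\ge|R_a^\tau(f)-R_a^{\tau+1}(f)|\ge2(1-\gamma)^{\tau+1}|f(a)|\ge2\big(1-\gamma(L+1)\big).
\]
Hence $\gamma\ge\omega/(L+1)\ge\omega/(2L)$.
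\end{proof}

The next lemma turns a spectral gap into a mixing bound without the usual factor of $\log n$.

\begin{lemma}\label{lem:mix}
Let $0<p,\gamma\le1$. Suppose that $\gap(R)\ge\gamma$ and that $|R_a^\tau\wedge\nu|\ge p$ for all $a\in A$. Then the lazy chain $(I+R)/2$ has mixing time $O(L/p+\gamma^{-1}\log(2/p))$. If all eigenvalues of $R$ are at least $-1+\gamma$, then the same bound holds for $R$.
\end{lemma}

\begin{proof}
Call a distribution \emph{warm} if it is at most $\nu/p$ pointwise. Warmth is preserved by mixtures and by steps of $R$. For each $a\in A$ fix a measure $m_a\le R_a^\tau\wedge\nu$ of mass exactly $p$.

Run $R$ from any $x$ in rounds. In one round we wait until the chain is in $A$, say at $a$, and then make $\tau$ more steps. If these end at $y$, the round succeeds with probability $m_a(y)/R_a^\tau(y)$. Let $\sigma$ be the time at which the first successful round ends. Given the past, each round has expected length at most $L$ and succeeds with probability $p$. Therefore $\bE_x[\sigma]\le L/p$. Conditionally on any value of $\sigma$, the law of $X_\sigma$ is a mixture of the distributions $m_a/p$, so it is warm.

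Put $t_0=\lceil16L/p\rceil$. By Markov's inequality, $R_x^t$ is within $\frac1{16}$ of a warm distribution for every $t\ge t_0$. By Chebyshev's inequality, the probability that $4t_0$ lazy steps contain fewer than $t_0$ steps of $R$ is at most $1/t_0\le\frac1{16}$. So after $4t_0$ steps, either chain is within $\frac18$ of a warm distribution.

The density of a warm distribution is within $p^{-1/2}$ of $1$ in $L^2(\nu)$. Under the respective spectral assumptions, each further step multiplies this distance by at most $1-\gamma/2$. It falls below $\frac18$ after $O(\gamma^{-1}\log(2/p))$ steps, and it bounds the total variation distance.
\end{proof}

\section{Small well-mixing set and rapidly mixing subgraphs}\label{sec:small}
All our subgraphs come from the following statement, in which $u$ is the value of the game from the introduction and $\lambda$ is the fee. We first derive the main results from it, and prove it afterwards.

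\begin{theorem}\label{thm:prune}
Let $A\subseteq V$ be nonempty and let $\lambda>0$. There is $u:V\to[0,1]$ with
\begin{equation}\label{eq:u}
u=0\ \text{ on }A,\qquad u=\min\{1,\lambda+Pu\}\ \text{ on }V\setminus A.
\end{equation}
Put $h=1-u$, $B=\{x:u(x)=1\}$ and $S=V\setminus B$. Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $x\in S\setminus A$ has $P(x,S)\ge h(x)>0$. Both walks on $S$ satisfy $\bE_x[T_A]\le1/\lambda$ for all $x\in S$.
\item $(Q_x^t-K_x^t)(h)\le\lambda t$ for all $x\in S$ and $t\ge0$.
\item $\sum_{a\in A}\pi(a)Q_a^\tau(u)\le\lambda\tau(1-\pi(A))$.
\item If all vertices of $A$ are $(\tau,\de)$-mixing and $\lambda\tau\le\kappa\pi(A)$ with $\kappa<1$, then $\pi(B)\le\de/(1-\kappa)$.
\end{enumerate}
\end{theorem}

By (a), condition~\eqref{eq:L} holds with $L=1/\lambda+\tau$. Part (b) says that the deletion preserves overlaps if they are weighted by $h$. Indeed, replacing $Q_a^i$ by $K_a^i$ in a minimum of measures lowers that minimum by at most $Q_a^i-K_a^i$. Thus for all $a,b\in A$,
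\begin{equation}\label{eq:overlap}
(K_a^i\wedge K_b^j\wedge\pi)(h)\ge(Q_a^i\wedge Q_b^j\wedge\pi)(h)-\lambda(i+j).
\end{equation}
By~\eqref{eq:dom}, the left-hand side is a lower bound for $|R_a^i\wedge R_b^j|$. It also controls the overlap with $\nu$.

\begin{lemma}\label{lem:nu}
In the setting of Theorem~\ref{thm:prune}, suppose that $(K_a^\tau\wedge\pi)(h)\ge\omega>0$ for all $a\in A$. Then $\G[S]$ has no isolated vertices, and both walks on $S$ satisfy $\nu\ge\omega h\pi$ and $|R_a^\tau\wedge\nu|\ge\omega^2$ for all $a\in A$.
\end{lemma}

\begin{proof}
Every $a\in A$ has $P(a,S)\ge|K_a^\tau|\ge\omega$. Together with (a), this gives $P(x,S)\ge\omega h(x)>0$ for all $x\in S$. By~\eqref{eq:dom}, we get $\nu\ge\omega h\pi$, and the measure $\omega h\cdot(K_a^\tau\wedge\pi)$ lies below both $R_a^\tau$ and $\nu$. Its mass is at least $\omega^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gap}]
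Let $A$ be the set of $(\tau,\de)$-mixing vertices. Apply Theorem~\ref{thm:prune} with $\lambda=\kappa\e/\tau$, where $\kappa\in(0,1)$ is chosen below, and put $L=1/\lambda+\tau$. By (d), we have $\pi(B)\le\de/(1-\kappa)$.

Each $a\in A$ has $Q_a^\tau(u)\ge\pi(u)-\de$, so (c) gives $\pi(u)\le\de+\kappa(1-\e)$. For $a,b\in A$ and $i,j\ge\tau$, the measure $\pi-(Q_a^i\wedge Q_b^j\wedge\pi)$ is nonnegative and has mass at most $2\de$. Hence~\eqref{eq:overlap} yields
\begin{equation}\label{eq:key}
(K_a^i\wedge K_b^j\wedge\pi)(h)\ge1-3\de-\kappa(1-\e)-\kappa\e\,\frac{i+j}{\tau}.
\end{equation}

For Theorem~\ref{thm:main}, take $\kappa=\theta/16$. Then $\pi(B)\le(1+\theta)\de$ and $L\le17\tau/(\e\theta)$. For $i=\tau$ and $j\in\{\tau,\tau+1\}$ we have $i+j\le3\tau$, so the right-hand side of~\eqref{eq:key} is at least $\frac14-3\kappa\ge\frac1{16}$. Therefore Lemma~\ref{lem:nu} and both parts of Lemma~\ref{lem:gap} apply with $\omega=\frac1{16}$. Lemma~\ref{lem:mix}, with $p=\omega^2$ and $\gamma=\omega/(2L)$, shows that both walks on $S$ have mixing time $O(L)$.

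For Theorem~\ref{thm:gap}, take $\kappa=\frac13$. Then $\pi(B)\le\frac32\de$ and $L=(3+\e)\tau/\e\le17\tau/(5\e)$. For $i=j=\tau$, the right-hand side of~\eqref{eq:key} equals $1-3\de-\frac{1+\e}3\ge\frac{13}{30}$. By Lemma~\ref{lem:gap}(i),
\[
\gap(\G\{S\})\ge\frac{13}{30}\cdot\frac{5\e}{17\tau}=\frac{13\e}{102\tau}>\frac{\e}{8\tau}.\qedhere
\]
\end{proof}

When $\de$ is large, the walks from two well-mixing vertices may not overlap at all. We therefore begin by passing to a subset in which most pairs do overlap. This is the dependent random choice argument familiar from the Balog--Szemer\'edi--Gowers theorem; see~\cite{FS11}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\alpha=1-\de$ and $\omega=\alpha^2/144$. Let $A_0$ be the set of $(\tau,\de)$-mixing vertices. For $a\in A_0$ let $q_a=Q_a^\tau\wedge\pi$, so that $|q_a|\ge\alpha$. Call $a,b\in A_0$ \emph{far} if $|q_a\wedge q_b|<2\omega$.

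\begin{claim}\label{cl:drc}
There is $A\subseteq A_0$ with $\pi(A)\ge\alpha\e/2$ such that, for each $a\in A$, the vertices of $A$ far from $a$ have measure at most $\pi(A)/5$.
\end{claim}

\begin{poc}
Choose $y$ according to $\pi$ and, independently, $r$ uniformly in $[0,1]$. Let $A_1=\{a\in A_0:q_a(y)>r\pi(y)\}$, and let $Z$ be the sum of $\pi(a)\pi(b)$ over ordered far pairs in $A_1$. We have $\bP[a\in A_1]=|q_a|$ and $\bP[a,b\in A_1]=|q_a\wedge q_b|$. By Jensen's inequality,
\[
\bE\big[\pi(A_1)^2-36Z\big]\ge(\alpha^2-72\omega)\pi(A_0)^2\ge\alpha^2\e^2/2.
\]
So there is an outcome with $\pi(A_1)\ge\alpha\e/\sqrt2$ and $Z\le\pi(A_1)^2/36$. Discard each $a\in A_1$ for which the vertices of $A_1$ far from $a$ have measure more than $\pi(A_1)/6$. The remaining set $A$ has $\pi(A)\ge\frac56\pi(A_1)$, and both properties follow.
\end{poc}

Apply Theorem~\ref{thm:prune} to $A$ with $\kappa=\theta\omega/8$ and $\lambda=\kappa\alpha\e/(2\tau)$. Then $\lambda\tau\le\kappa\pi(A)$, so (d) gives $\pi(B)\le\de/(1-\kappa)\le\de(1+\theta\alpha)$. Also $L=1/\lambda+\tau=O(\tau/(\alpha^3\e\theta))$.

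By (c), the vertices $c\in A$ with $Q_c^\tau(u)>5\kappa$ have measure at most $\pi(A)/5$. For $a,b\in A$, let $Y_{ab}$ consist of those $c\in A$ that satisfy $Q_c^\tau(u)\le5\kappa$ and are far from neither $a$ nor $b$. Then $\pi(Y_{ab})\ge\frac25\pi(A)\ge\alpha\e/5$. For $c\in Y_{ab}$, inequality~\eqref{eq:overlap} gives
\begin{equation}\label{eq:ac}
(K_a^\tau\wedge K_c^\tau\wedge\pi)(h)\ge|q_a\wedge q_c|-Q_c^\tau(u)-2\lambda\tau\ge2\omega-7\kappa\ge\omega,
\end{equation}
and the same holds with $b$ in place of $a$. In particular, Lemma~\ref{lem:nu} applies. As $h=1$ on $A$, it gives $\nu(Y_{ab})\ge\omega\alpha\e/5$.

\begin{claim}\label{cl:gap}
Both walks on $S$ have spectral gap at least $\min\{\frac{\omega}{8L},\frac{\omega^2\alpha\e}{320\tau}\}=\Omega(\alpha^5\e\theta/\tau)$.
\end{claim}

\begin{poc}
Suppose that $\gamma=\gap(R)\le\omega/(8L)$, and take $f,a,b$ as in Lemma~\ref{lem:extreme}. Let $F_1=\{f\ge\max f-\frac14\}$ and $F_2=\{f\le\min f+\frac14\}$. By Markov's inequality, $R_a^\tau(S\setminus F_1)$ and $R_b^\tau(S\setminus F_2)$ are at most $4\gamma L\le\omega/2$. By~\eqref{eq:ac}, every $c\in Y_{ab}$ therefore has $R_c^\tau(F_1),R_c^\tau(F_2)\ge\omega/2$. On one of these two sets, $f$ differs from $f(c)$ by at least $\frac14$ everywhere. Since $|f|\le1$, we obtain
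\[
\frac{\omega\alpha\e}{5}\cdot\frac{\omega}{32}\le\sum_{x,y\in S}\nu(x)R_x^\tau(y)\big(f(x)-f(y)\big)^2=2\big(1-(1-\gamma)^\tau\big)\nu(f^2)\le2\gamma\tau.\qedhere
\]
\end{poc}

Lemma~\ref{lem:mix} with $p=\omega^2$ now bounds the mixing time of both lazy walks by $O(\alpha^{-7}\tau/(\e\theta))$.
\end{proof}

We return to the statement on which these proofs rest.

\begin{proof}[Proof of Theorem~\ref{thm:prune}]
Let $u$ maximise $\sum_xu(x)$ subject to $0\le u\le1$, $u=0$ on $A$, and
\begin{equation}\label{eq:sub}
u-Pu\le\lambda\one_{V\setminus A}.
\end{equation}
The feasible region is compact and contains $0$. If some $x\notin A$ had $u(x)<\min\{1,\lambda+Pu(x)\}$, then slightly increasing $u(x)$ would keep all constraints valid. So $u$ satisfies~\eqref{eq:u}.

For (a), let $x\in S\setminus A$. Then $(u-Pu)(x)=\lambda$. As $h\le\one_S$, it follows that $P(x,S)\ge Ph(x)=h(x)+\lambda$. In the sum $(u-Pu)(x)=\sum_yP(x,y)(u(x)-u(y))$, the terms with $y\in B$ are nonpositive. By~\eqref{eq:R}, we deduce that $(u-Ru)(x)\ge\lambda/w(x)\ge\lambda$. Thus $u(X_t)+\lambda t$, stopped at $T_A$, is a nonnegative supermartingale for either walk on $S$. This gives $\lambda\bE_x[T_A]\le u(x)\le1$.

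For (b), note that $Ph\le h+\lambda$ everywhere, so $P^sh(b)\le\lambda s$ for all $b\in B$ and $s\ge0$. The strong Markov property of the walk on $\G$ at time $T_B$ gives
\[
(Q_x^t-K_x^t)(h)=\bE_x\big[\one_{\{T_B\le t\}}h(X_t)\big]\le\lambda t.
\]

The last two parts follow from one estimate, applied to two different functions.

\begin{claim}\label{cl:flux}
If $f:V\to\mathbb R$ vanishes on $A$, then $\sum_{a\in A}\pi(a)Q_a^\tau(f)\le\tau\,\pi\big((f-Pf)_+\big)$.
\end{claim}

\begin{poc}
On $A$ we have $P^\tau f=\sum_{s=0}^{\tau-1}P^s(Pf-f)\le\sum_{s=0}^{\tau-1}P^s\big((Pf-f)_+\big)$. The last function is nonnegative on $V$ and has mean $\tau\pi((Pf-f)_+)$. As $Pf-f$ has mean zero, its positive and negative parts have the same mean.
\end{poc}

Taking $f=u$ and using~\eqref{eq:sub} proves (c). For (d), take $g(x)=\bP_x[T_B<T_A]$, for the walk on $\G$. The function $g-Pg$ is nonpositive on $A$, nonnegative on $B$, and zero elsewhere. Since $u=0$ on $A$ and $u=1$ on $B$, reversibility and~\eqref{eq:sub} give
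\[
\pi\big((g-Pg)_+\big)=\langle u,g-Pg\rangle=\langle u-Pu,g\rangle\le\lambda\pi(g).
\]
Every $a\in A$ has $Q_a^\tau(g)\ge\pi(g)-\de$. So Claim~\ref{cl:flux} yields
\[
\pi(A)\big(\pi(g)-\de\big)\le\lambda\tau\,\pi(g)\le\kappa\,\pi(A)\pi(g),
\]
and hence $\pi(B)\le\pi(g)\le\de/(1-\kappa)$.
\end{proof}

We close the section with the extremal construction.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
We first build a weighted example and then turn it into a simple graph. Put $\phi=2\ln(1/\de)(1-\de/\rho)\e/\tau$. Since $1-\de^{1/\tau}\le\ln(1/\de)/\tau$ and $1/(1-\de)<\frac32$, there are rationals $\e_1\in(\e,\frac12)$, $\de_1\in(0,\de)$, $\rho_1\in(\rho,\frac13)$ and $r\in(0,1)$ with
\begin{equation}\label{eq:par}
(1-r)^\tau\le\de_1\qquad\text{and}\qquad\frac{r\e_1(1-\de_1/\rho_1)}{1-\de_1}\le\phi.
\end{equation}
Choose an integer $k$ and disjoint sets $I,J\subseteq[k]$ of sizes $\e_1k$ and $\rho_1k$. Define a distribution $\mu$ on $[k]$ by
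\[
\mu(j)=\frac{1-\de_1/\rho_1}{(1-\de_1)k}\quad(j\in J),\qquad\mu(j)=\frac1{(1-\de_1)k}\quad(j\notin J).
\]
For $i\in I$ and $j\ne i$ let $N_{ij}=N_{ji}=r\mu(j)$, which is consistent because $\mu$ is constant on $I$. Set all other off-diagonal entries to zero. Each off-diagonal row sum is less than one, so we can choose the diagonal to make $N$ a symmetric stochastic matrix. By~\eqref{eq:par}, $1-N_{jj}\le\phi$ for all $j\in J$.

For $i\in I$ we have $N(i,\cdot)=(1-r)\one_{\{i\}}+r\mu$, and so
\[
N^\tau(i,\cdot)\ge\sum_{t=0}^{\tau-1}r(1-r)^t\,\mu N^{\tau-1-t}.
\]
The coefficients sum to at least $1-\de_1$, and each measure $(1-\de_1)\mu N^s$ lies below the uniform distribution. Therefore $N^\tau(i,\cdot)$ is within $\de_1$ of uniform.

Now let $q$ be a large prime, and choose an integer $d\in[q/2,q]$ such that all $dN_{ij}$ are integers. Fix distinct lines $\ell_1,\dots,\ell_d$ through the origin of $\mathbb F_q^2$. On the vertex set $[k]\times\mathbb F_q^2$, join $(i,x)$ to $(j,y)$ if $x-y$ is a nonzero point of one of the first $dN_{ij}$ lines. This graph is simple and regular of degree $D=d(q-1)$. On functions of the first coordinate, its transition matrix $P$ acts as $N$.

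A nontrivial character $\chi$ of $\mathbb F_q^2$ sums to $q-1$ on one punctured line and to $-1$ on each of the others. So on the functions $(i,x)\mapsto c_i\chi(x)$, the operator $P$ acts as a $k\times k$ matrix with entries at most $q/D\le4/q$ in absolute value. It follows that $Q_{(i,x)}^\tau$ is within Euclidean distance $(4k/q)^\tau$ of the product of $N^\tau(i,\cdot)$ and the uniform distribution on $\mathbb F_q^2$. As $\tau\ge2$, for $i\in I$ and large $q$ we get
\[
\|Q_{(i,x)}^\tau-\pi\|\le\de_1+\sqrt{kq^2}\,(4k/q)^\tau<\de.
\]

Finally, let $|S|\ge(1-\rho)n$ and $X=S\cap(J\times\mathbb F_q^2)$. Then $0<|X|\le n/3\le|S|/2$, because $\rho<\rho_1<\frac13$. Each vertex of $X$ has at most $\phi D$ neighbours outside $J\times\mathbb F_q^2$, so $e(X,S\setminus X)\le\phi D|X|$.
\end{proof}

\section{Large well-mixing sets}\label{sec:large}
To prove Theorem~\ref{thm:sharp} we must reach $A$ in much less than $\tau$ steps. This requires $\lambda\gg1/\tau$, and then Theorem~\ref{thm:prune}(b) gives no information. Instead we enlarge the set of bad vertices until walks started outside it spend little time in it. A walk that meets $B$ tends to spend a long time there, so such a meeting must be unlikely.

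\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $k=4/\eta^2$ and $\zeta=\eta/(8(k+1))$. Choose $\de$ so small that $\de+2\sqrt\de\le\eta/4$, and that $\beta=\sqrt5\,\de^{1/4}$ satisfies $\beta<1$ and $\beta+1/\ln(1/\beta)<\zeta$. Let
\[
H=\frac1{2\tau}\sum_{t=1}^{2\tau}P^t.
\]
Start with the set $W$ of vertices that are not $(\tau,\de)$-mixing. As long as some $v\notin W$ has $H\one_W(v)>\zeta$, add one such vertex to $W$.

\begin{claim}\label{cl:W}
The final set satisfies $\pi(W)<\sqrt\de$.
\end{claim}

\begin{poc}
Otherwise, stop when the measure first reaches $\sqrt\de$. Let $f$ be the indicator of the current set, with its value at the last vertex lowered so that $\pi(f)=\sqrt\de$. Every added vertex $v$ has $Hf(v)>\zeta$, and the initial set has measure at most $\de$. Hence
\begin{equation}\label{eq:lower}
\langle f,Hf\rangle\ge\zeta(\sqrt\de-\de)\ge\zeta\sqrt\de/2.
\end{equation}
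Write $\|\cdot\|_2$ for the norm of $L^2(\pi)$, so that $\|f\|_2\le\de^{1/4}$. At each $(\tau,\de)$-mixing vertex we have $P^\tau f\le2\sqrt\de$, and elsewhere $P^\tau f\le1$. Thus $\|P^\tau f\|_2\le\sqrt{5\de}=\beta\de^{1/4}$. For $t\le\tau$, H\"older's inequality in an eigenbasis of $P$ gives
\[
\|P^tf\|_2\le\|f\|_2^{1-t/\tau}\|P^\tau f\|_2^{t/\tau}\le\beta^{t/\tau}\de^{1/4}.
\]
For $t\ge\tau$ we have $\|P^tf\|_2\le\beta\de^{1/4}$. By Cauchy--Schwarz,
\[
\langle f,Hf\rangle\le\frac{\sqrt\de}2\Big(\frac1\tau\sum_{t=1}^\tau\beta^{t/\tau}+\beta\Big)\le\frac{\sqrt\de}2\Big(\frac1{\ln(1/\beta)}+\beta\Big)<\frac{\zeta\sqrt\de}2,
\]
contradicting~\eqref{eq:lower}.
\end{poc}

Apply Theorem~\ref{thm:prune} with $A=V\setminus W$ and $\lambda=k/\tau$. As $B\subseteq W$, we have $\pi(B)<\sqrt\de\le\eta$.

\begin{claim}\label{cl:avoid}
For every $a\in A$, the walk on $\G$ satisfies $\bP_a[T_B\le\tau]\le\eta/4$.
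\end{claim}

\begin{poc}
For $b\in B$ let $z(b)=\sum_{t=0}^{\tau-1}P^t\one_W(b)$. Iterating~\eqref{eq:sub} and using $u\le\one_W$, we get
\[
1=u(b)\le P^s\one_W(b)+\lambda z(b)\quad\text{for }0\le s<\tau.
\]
Averaging over $s$ gives $z(b)\ge\tau/(k+1)$. Count the visits to $W$ at times $T_B,\dots,T_B+\tau-1$. By the strong Markov property and the rule defining $W$,
\[
\bP_a[T_B\le\tau]\cdot\frac\tau{k+1}\le\sum_{t=1}^{2\tau}P^t\one_W(a)\le2\tau\zeta.
\]
The claim follows from the choice of $\zeta$.
\end{poc}

By this claim and Theorem~\ref{thm:prune}(a), $\G[S]$ has no isolated vertices. Let $R$ be either walk on $S$. By~\eqref{eq:dom}, we have $|\nu\wedge\pi|\ge\sum_{y\in S}\pi(y)P(y,S)\ge1-2\pi(B)$, and $|R_a^\tau\wedge Q_a^\tau|\ge|K_a^\tau|\ge1-\eta/4$ for $a\in A$. So every $a\in A$ satisfies
\[
\|R_a^\tau-\nu\|\le\eta/4+\de+2\sqrt\de\le\eta/2.
\]
By Theorem~\ref{thm:prune}(a) and Markov's inequality, the walk $R$ from any $x\in S$ has $T_A>\eta\tau$ with probability at most $1/(k\eta)=\eta/4$. Otherwise, at least $\tau$ steps remain between $T_A$ and $t=\lfloor(1+\eta)\tau\rfloor$. Hence $\|R_x^t-\nu\|\le\eta/4+\eta/2<\eta$.
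\end{proof}

It remains to show that a small well-mixing set produces a large one in $\G$ itself. We follow the amount by which the probability of avoiding the well-mixing vertices exceeds its ideal geometric decay.

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Let $A$ be the set of $(\tau,\de)$-mixing vertices. For $m\ge0$ put
\[
f_m(v)=\bP_v[X_0,X_\tau,\dots,X_{m\tau}\notin A],\qquad c_m=(1-\e)^m,\qquad r_m=(f_m-c_m)_+.
\]
Conditioning on the first of these times at which the walk is in $A$, we see that
\begin{equation}\label{eq:dist}
\|Q_v^t-\pi\|\le\de+f_m(v)\le\de+c_m+r_m(v)\quad\text{for all }t\ge(m+1)\tau.
\end{equation}

\begin{claim}\label{cl:excess}
For every $m\ge0$, we have $\pi(r_m)+\sum_{j=0}^{m-1}\langle\one_A,P^\tau r_j\rangle\le\de$.
\end{claim}

\begin{poc}
By reversibility, $\psi=P^\tau\one_A/\pi(A)$ is the density with respect to $\pi$ of a mixture of the distributions $Q_a^\tau$ with $a\in A$. So $\xi=(1-\psi)_+$ satisfies $\pi(\xi)\le\de$, and $P^\tau\one_A\ge\e(1-\xi)$. Since $f_j\le c_j\one_{V\setminus A}+r_j$, we obtain
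\[
P^\tau f_j\le c_{j+1}+\e c_j\xi+P^\tau r_j.
\]
As $f_{j+1}=\one_{V\setminus A}P^\tau f_j$, this gives $r_{j+1}\le\e c_j\xi+\one_{V\setminus A}P^\tau r_j$. Taking means,
\[
\pi(r_{j+1})\le\e\de c_j+\pi(r_j)-\langle\one_A,P^\tau r_j\rangle.
\]
Now sum over $j<m$, using $r_0=0$ and $\sum_j\e c_j\le1$.
\end{poc}

By the claim, the set $\{r_M>\eta\}$ has measure at most $\de/\eta$. Together with~\eqref{eq:dist}, this proves (i).

For (ii), the claim provides $m\in[M,2M-1]$ with $\langle\one_A,P^\tau r_m\rangle\le\de/M$. Let $Y=\{r_m>\eta\}$. Each $a\in A$ has $P^\tau r_m(a)\ge\eta(\pi(Y)-\de)$, and so $\pi(Y)\le\de+\de/(\e\eta M)$. By~\eqref{eq:dist}, every vertex outside $Y$ is $(2M\tau,\de')$-mixing.
\end{proof}

\end{document}
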